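\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Explicit \L ojasiewicz inequalities for the largest eigenvalue]
{An elementary proof of \L ojasiewicz-type inequalities with explicit
exponents for the largest eigenvalue function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P10; Secondary 32B20, 49J52}
\keywords{Largest eigenvalue; gradient inequality; error bounds;
polynomial matrices}

\begin{document}

\begin{abstract}
Let $F(x)$ be a real symmetric $p\times p$ matrix whose entries are
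polynomials of degree at most $d$ in $n$ variables, and let $f(x)$ be its
largest eigenvalue. Dinh and Ph\d{a}m proved a \L ojasiewicz gradient
inequality with an explicit exponent for the Clarke subdifferential of $f$,
by reduction to a theorem of D'Acunto and Kurdyka. We give a short proof which
does not use that theorem and needs only linear algebra and the Curve
Selection Lemma. It yields the better exponent
$$1-\frac{1}{2(2d+2)^{n+pr}+2},\qquad r:=\min\{p,n+1\}.$$
We then derive, with the same improvement, their local and global H\"older
bounds for the distance to the set $\{f\le0\}$.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $\mathcal S^p$ be the space of real symmetric $p\times p$ matrices, and
let $F=(f_{ij})\colon\R^n\to\mathcal S^p$, $n\ge1$, have polynomial entries of
degree at most $d$. Throughout the paper $f(x)$ is the largest eigenvalue of
$F(x)$, and
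$$S_F:=\{x\in\R^n : F(x)\preceq0\}=\{x\in\R^n : f(x)\le0\}.$$
One would like to estimate the distance from $x$ to $S_F$ by an explicit power
of the residual $[f(x)]_+:=\max\{f(x),0\}$. Such estimates follow from lower
bounds on the subgradients of $f$.

For a polynomial $P$ of degree $D\ge2$ in $m$ variables, D'Acunto and Kurdyka
\cite{DK} showed that near each zero of $P$ one has, for some $c>0$,
\begin{equation}\label{EqDK}
\|\nabla P\|\ge c\,|P|^{1-\frac1{\mathscr R(m,D)}},
\qquad \mathscr R(m,D):=D(3D-3)^{m-1}.
\end{equation}
Their proof, like that of the extension to Nash functions in \cite{OSS},
studies the points at which the gradient is shortest on each level set, and
bounds the degree of an algebraic curve associated with them. Li, Mordukhovich
and Ph\d{a}m \cite{LMP} used \eqref{EqDK} to treat maxima of finitely many
polynomials. Dinh and Ph\d{a}m \cite[Theorem~1.2]{DP} proved a gradient
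inequality for $f$ with exponent $1-1/\mathscr R(2n+p(n+1),d+3)$. They apply
\eqref{EqDK} locally to $n+1$ auxiliary polynomials, and join the local
estimates by a covering argument and a H\"older stability property of
eigenvectors, which rests on a further \L ojasiewicz inequality. Their later
paper \cite{DP2} on singular values follows the same plan, and we know of no
other proof of their theorem.

The purpose of this paper is to prove the theorem directly, without
\eqref{EqDK} or any other known \L ojasiewicz inequality. Put
$$r:=\min\{p,n+1\}\qquad\text{and}\qquad \ell:=2(2d+2)^{n+pr}+2.$$
Since $n+pr\le 2n+p(n+1)-1$, we have
\begin{equation}\label{EqCompare}
\ell\ \le\ 3(2d+2)^{n+pr}\ <\ (d+3)(3d+6)^{n+pr}\ \le\
\mathscr R(2n+p(n+1),d+3).
\end{equation}

\begin{theorem}\label{Main}
Let $0<\alpha\le1/\ell$. Every $\bar x\in\R^n$ admits constants $c>0$ and
$\epsilon>0$ such that
$$\inf\{\|w\| : w\in\partial^\circ f(x)\}\ \ge\ c\,|f(x)-f(\bar x)|^{1-\alpha}
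\quad\text{whenever}\quad\|x-\bar x\|\le\epsilon,$$
where $\partial^\circ f$ is the Clarke subdifferential. The nonsmooth slope
$\mathfrak m_f(x)$ satisfies the same lower bound.
\end{theorem}

We also give a short proof of the global inequality of Dinh and Ph\d{a}m. The
terms in its hypotheses are defined in Section~\ref{Prelim}.

\begin{theorem}\label{Global}
Let $0<\alpha\le1/\ell$. Assume that $S_F\ne\emptyset$, that $F$ is
non-degenerate at infinity, that each $f_{ii}$ is convenient, and that
$\Gamma(f_{ij})\subseteq\Gamma(f_{ii})$ for all $i,j$. Then, for some $c>0$,
$$c\,\dist(x,S_F)\ \le\ [f(x)]_+^{\alpha}+[f(x)]_+
\quad\text{for all}\quad x\in\R^n.$$
\end{theorem}

By \eqref{EqCompare} we may take $\alpha=1/\mathscr R(2n+p(n+1),d+3)$, which
gives exactly Theorems~1.2 and~1.3 of \cite{DP}.

The proof of Theorem~\ref{Main} rests on two observations. First, a gradient
inequality for a polynomial $P$ on a cube follows from a rate of decay, as
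$s\to0$, for the maximum of $P/s-\|\nabla P\|^2/s^2$ on that cube. After a
perturbation of size $O(s)$, this maximum is an eigenvalue of a matrix over
$\R[s,s^{-1}]$ whose order has an explicit bound $N$. Such an eigenvalue, if it
tends to zero at all, is $O(|s|^{1/N})$. No genericity argument or B\'ezout
theorem is involved. Second, all Clarke subgradients of $f$ are partial
gradients of the single polynomial $\tr(Y^\top F(x)Y)$. Being homogeneous in
$Y$, it has no nonzero critical value. We can therefore work on one fixed cube,
with no covering and no information on how eigenvectors vary.

Several ingredients come from earlier work. Passing from $f$ to a polynomial
in more variables, and then absorbing an error term $2|f|$, is the strategy of
\cite{DP}. Our variable $Y$ is the factorization $YY^\top$ of Burer and
Monteiro \cite{BM}, applied to the known description of $\partial^\circ f$
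\cite{Clarke,Overton}. Perturbing by a sum of powers, arguing face by face, and
taking the characteristic polynomial of a multiplication matrix is the method
by which Jeronimo and Perrucci \cite{JP} bound the minimum of an integer
polynomial on a simplex. Reading an exponent off a polynomial relation in two
variables is a classical device; see, for instance, \cite{OSS,Solerno}. What we
add is the penalized maximum, which lets these tools prove a gradient
inequality.

Section~\ref{Prelim} fixes the definitions and describes $\partial^\circ f$.
Section~\ref{Gradient} contains the proof of Theorem~\ref{Main}. The distance to
$S_F$ is estimated on compact sets in Section~\ref{Local}, and
Theorem~\ref{Global} is proved in Section~\ref{Infinity}.

\section{Preliminaries}\label{Prelim}

All norms are Euclidean; for a matrix, $\|Y\|^2=\tr(Y^\top Y)$. We abbreviate
$\partial/\partial x_k$ to $\partial_k$.

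\subsection{Semi-algebraic geometry}
A set is \emph{semi-algebraic} if it is a finite union of sets defined by
finitely many polynomial equations and inequalities. We use the following
classical fact \cite[Proposition~8.1.13]{BCR}.

\begin{lemma}[Curve Selection Lemma]\label{CSL}
If $a$ lies in the closure of a semi-algebraic set $A\subset\R^m$, then there
is a real analytic curve $\gamma\colon(-1,1)\to\R^m$ with $\gamma(0)=a$ and
$\gamma(t)\in A$ for $0<t<1$.
\end{lemma}

\subsection{Subdifferentials and nonsmooth slope}
The formula $f(x)=\max_{\|v\|=1}v^\top F(x)v$ shows that $f$ is locally
Lipschitz. Its \emph{Clarke subdifferential} $\partial^\circ f(x)$ is the
convex hull of all limits of $\nabla f(x^j)$, where $x^j\to x$ through points
of differentiability. The \emph{nonsmooth slope} $\mathfrak m_f(x)$ is the
infimum of the norm on the limiting subdifferential of $f$ at $x$. All we need
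about the latter set is that it is contained in $\partial^\circ f(x)$; see
\cite{RW}.

\begin{lemma}\label{Lift}
For each $w\in\partial^\circ f(x)$ there is a matrix $Y\in\R^{p\times r}$ such
that
\begin{equation}\label{EqLift}
\|Y\|=1,\qquad F(x)Y=f(x)Y,\qquad
w_k=\tr\big(Y^\top\partial_kF(x)Y\big)\quad(k=1,\dots,n).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be differentiable at $x'$, and let $v$ be a unit vector with
$F(x')v=f(x')v$. The function $f-v^\top Fv$ is nonnegative and vanishes at
$x'$, so $\partial_kf(x')=v^\top\partial_kF(x')v$. By compactness of the unit
sphere, every limit of gradients at $x$ therefore has the form
$(v^\top\partial_kF(x)v)_k$ with $\|v\|=1$ and $F(x)v=f(x)v$. By
Carath\'eodory's theorem, $w$ is a convex combination of $n+1$ such limits, say
with weights $\lambda_i$ and vectors $v^i$. The $p\times(n+1)$ matrix $Y$ with
columns $\sqrt{\lambda_i}\,v^i$ satisfies \eqref{EqLift}. If $p<n+1$, replace
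$Y$ by the $p\times p$ matrix $(YY^\top)^{1/2}$. This changes neither
$YY^\top$ nor the column space, so \eqref{EqLift} still holds.
\end{proof}

\subsection{Newton polyhedra and non-degeneracy at infinity}\label{Newton}
These notions are needed only for Theorem~\ref{Global}. For a polynomial
$g=\sum a_\kappa x^\kappa$, let $\Gamma(g)$ be the convex hull of the origin
and the exponents $\kappa$ with $a_\kappa\ne0$. One calls $g$ \emph{convenient}
if $\Gamma(g)$ meets every coordinate axis outside the origin, or equivalently
contains the standard basis vectors.

Let $\Gamma(F)$ be the Minkowski sum $\sum_{i,j}\Gamma(f_{ij})$; a zero entry
contributes $\{0\}$. For $q\in\R^n$, let $d_{ij}$ be the minimum of
$\langle q,\cdot\rangle$ on $\Gamma(f_{ij})$, and let $\Delta_{ij}$ be the face
where it is attained. On $\Gamma(F)$ the minimum is $\sum d_{ij}$, attained on
the face $\Delta=\sum\Delta_{ij}$, and $\Delta$ determines the $\Delta_{ij}$.
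The matrix $F_\Delta=(f_{ij,\Delta})$ is obtained by keeping in each $f_{ij}$
only the terms with exponent in $\Delta_{ij}$.

\begin{definition}[\cite{DP}]\label{Nondeg}
The matrix $F$ is \emph{non-degenerate at infinity} if, for every face $\Delta$
of $\Gamma(F)$ with $0\notin\Delta$, the system
$$\tr\big(\Omega F_\Delta(a)\big)=0,\qquad
\tr\big(\Omega\,\partial_kF_\Delta(a)\big)=0\quad(k=1,\dots,n)$$
has no solution in which $a\in(\R\setminus\{0\})^n$ and $\Omega\in\mathcal S^p$
has nonnegative diagonal and trace~$1$.
\end{definition}

\section{Nonsmooth \L ojasiewicz gradient inequality with an explicit exponent}
\label{Gradient}

We begin with a polynomial on a cube.

\begin{lemma}\label{Cube}
Let $P\colon\R^m\to\R$ be a polynomial of degree at most $D$, where $D\ge2$,
and put $N:=(2D-2)^m$. Assume that $P$ vanishes at every point of
$\mathbf K:=[-1,1]^m$ at which $\nabla P=0$. Then, for some $c>0$,
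$$\|\nabla P(z)\|\ \ge\ c\,|P(z)|^{1-\frac1{2N+2}}
\quad\text{for all}\quad z\in\mathbf K.$$
\end{lemma}

\begin{proof}
We may assume that $P$ has a critical point in $\mathbf K$, since otherwise the
claim follows from compactness. Put $\nu:=2D-2$ and, for real $s\ne0$,
$$T(s,z):=\frac{P(z)}{s}-\frac{\|\nabla P(z)\|^2}{s^2},\qquad
Q(s,z):=T(s,z)-\frac{s}{\nu+1}\sum_{i=1}^m z_i^{\nu+1}.$$
Then $T$ has degree at most $\nu$ in $z$, and $|Q-T|\le m|s|$ on $\mathbf K$.
We study the function
$$u(s):=\max_{z\in\mathbf K}Q(s,z).$$

\subsubsection*{Step 1: $u(s)\to0$ as $s\to0$}
Fix $\delta>0$ and let
$$A:=\{z\in\mathbf K : |P(z)|>\delta\|\nabla P(z)\|\}.$$
Suppose that the closure of $A$ contains a critical point of $P$. Take a curve
$\gamma$ at that point as in Lemma~\ref{CSL}. The analytic function
$g:=P\circ\gamma$ satisfies $g(0)=0$, and for $t>0$ we have $g(t)\ne0$ and
$|g'(t)|\le\delta^{-1}\|\gamma'(t)\|\,|g(t)|$. This is impossible, because $g'$
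has lower order than $g$ at $0$.

Hence $\|\nabla P\|$ is bounded away from zero on $A$, so $T(s,\cdot)\le0$ on
$A$ for small $|s|$. On $\mathbf K\setminus A$ we have
$T\le\delta\xi-\xi^2\le\delta^2/4$, where $\xi:=\|\nabla P\|/|s|$. At a critical
point in $\mathbf K$ we have $T=0$. Thus $|u(s)|\le\delta^2/4+m|s|$ for small
$|s|$, and $\delta$ was arbitrary.

\subsubsection*{Step 2: $u(s)$ is an eigenvalue of a matrix of order at most $N$}
Let $\sigma$ be a face of $\mathbf K$, possibly a vertex or $\mathbf K$ itself.
On $\sigma$ some variables $z_i$, $i\in J$, are free; we replace the others by
their values $\pm1$. The equations $\partial Q/\partial z_i=0$, $i\in J$, read
\begin{equation}\label{EqCrit}
z_i^{\nu}=\frac1s\,\frac{\partial T}{\partial z_i}(s,z),\qquad i\in J.
\end{equation}
The right sides have total degree less than $\nu$ in $z$, with coefficients in
$\R[s,s^{-1}]$. So \eqref{EqCrit} rewrites any monomial divisible by some
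$z_i^\nu$ as a polynomial of smaller total degree. By induction on the degree,
every polynomial in the free variables reduces to an $\R[s,s^{-1}]$-linear
combination of the $\nu^{|J|}\le N$ monomials whose exponents are all less than
$\nu$. Arrange these monomials in a column $b(z)$. Reducing each entry of
$Q(s,z)b(z)$, we obtain a square matrix $M_\sigma(s)$ over $\R[s,s^{-1}]$,
independent of $z$, such that
$$Q(s,z)\,b(z)=M_\sigma(s)\,b(z)
\quad\text{whenever $s\ne0$ and $z\in\sigma$ satisfy \eqref{EqCrit}.}$$
One entry of $b(z)$ is $1$, so $b(z)\ne0$.

For each $s\ne0$, a maximizer of $Q(s,\cdot)$ on $\mathbf K$ lies in the
relative interior of some face $\sigma$, and so satisfies \eqref{EqCrit}.
Therefore $u(s)$ is an eigenvalue of one of the finitely many matrices
$M_\sigma(s)$.

\subsubsection*{Step 3: $u(s)=O(|s|^{1/N})$ as $s\to0$}
The characteristic polynomial $\det(tI-M_\sigma(s))$ is monic of degree at most
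$N$ in $t$. After multiplication by a suitable power of $s$, it takes the form
$$\chi_0(t)+s\,\chi_1(s,t),$$
where $\chi_0,\chi_1$ are polynomials, $\chi_0\not\equiv0$ and
$\deg\chi_0\le N$. Near the origin $\chi_1$ is bounded, and
$|\chi_0(t)|\ge c_0|t|^N$ for some $c_0>0$. Hence $|t|^N=O(|s|)$ on the zero set
of $\chi_0+s\chi_1$ near the origin. By Steps 1 and 2, this gives
$|u(s)|^N=O(|s|)$.

\subsubsection*{Step 4: choice of $s$}
Since $T\le u(s)+m|s|$ on $\mathbf K$, there are $C,s_0>0$ such that
\begin{equation}\label{EqT}
T(s,z)\le C|s|^{1/N}\quad\text{for all}\quad z\in\mathbf K
\end{equation}
when $0<|s|\le s_0$. For $|s|\ge s_0$ we have $T\le\max_{\mathbf K}|P|/s_0$, so
after enlarging $C$ the inequality \eqref{EqT} holds for all $s\ne0$. Now let
$z\in\mathbf K$ with $P(z)\ne0$. Then $\nabla P(z)\ne0$, and the choice
$s:=2\|\nabla P(z)\|^2/P(z)$ turns \eqref{EqT} into
$$\frac{P(z)^2}{4\|\nabla P(z)\|^2}\ \le\
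C\left(\frac{2\|\nabla P(z)\|^2}{|P(z)|}\right)^{1/N}.$$
That is, $|P(z)|^{2N+1}\le2(4C)^N\|\nabla P(z)\|^{2N+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Replacing $F(x)$ by $F(\bar x+x)-f(\bar x)I$, we arrange that $\bar x=0$ and
$f(0)=0$. The polynomial
$$P(x,Y):=\tr\big(Y^\top F(x)Y\big),\qquad(x,Y)\in\R^n\times\R^{p\times r},$$
has degree at most $d+2$. Since $\nabla_YP=2F(x)Y$, it vanishes at all of its
critical points. So Lemma~\ref{Cube} applies with $m=n+pr$ and $D=d+2$, for
which $2N+2=\ell$.

Let $\|x\|\le1$ and $w\in\partial^\circ f(x)$, and take $Y$ from
Lemma~\ref{Lift}. Then
$$(x,Y)\in\mathbf K,\qquad P(x,Y)=f(x),\qquad
\nabla P(x,Y)=\big(w,\,2f(x)Y\big),$$
and consequently
$$\|w\|+2|f(x)|\ \ge\ c\,|f(x)|^{1-1/\ell}.$$
Choose $\epsilon\in(0,1]$ so that $|f(x)|\le\min\{1,(c/4)^\ell\}$ for
$\|x\|\le\epsilon$. For such $x$,
$$\|w\|\ \ge\ \frac c2\,|f(x)|^{1-1/\ell}\ \ge\ \frac c2\,|f(x)|^{1-\alpha}.$$
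The bound for $\mathfrak m_f$ follows, as limiting subgradients belong to
$\partial^\circ f(x)$.
\end{proof}

\begin{remark}
For $m\ge5$ and $D\ge2$, the exponent in Lemma~\ref{Cube} is itself better than
the one in \eqref{EqDK}, because
$(2N+2)/\mathscr R(m,D)<4(2/3)^4+1/81<1$.
\end{remark}

\section{Local \L ojasiewicz-type inequality}\label{Local}

The next lemma shows that the inequality in Theorem~\ref{Global} can fail only
at infinity. Its proof is the usual variational argument for error bounds
(compare \cite{Ekeland,NT}).

\begin{lemma}\label{Escape}
Let $S_F\ne\emptyset$ and $0<\alpha\le1/\ell$, and put $\phi(t):=t^\alpha+t$.
Suppose that points $x^j\notin S_F$ satisfy $\phi(f(x^j))/\dist(x^j,S_F)\to0$.
Then $\|x^j\|\to\infty$, and there are $y^j\in\R^n$ and
$w^j\in\partial^\circ f(y^j)$ with
$$\|y^j\|\to\infty,\qquad f(y^j)/\|y^j\|\to0,\qquad w^j\to0.$$
\end{lemma}

\begin{proof}
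Put $\delta_j:=\dist(x^j,S_F)$ and $\mu_j:=2\phi(f(x^j))/\delta_j$, so that
$0<\mu_j\to0$. The continuous coercive function
$y\mapsto\phi([f(y)]_+)+\mu_j\|y-x^j\|$ has a minimizer $y^j$, and its minimum
is at most its value $\mu_j\delta_j/2$ at $x^j$. Hence
$\|y^j-x^j\|\le\delta_j/2$, so $\dist(y^j,S_F)\ge\delta_j/2$ and
\begin{equation}\label{EqValue}
0<f(y^j)\le\mu_j\delta_j/2\le\mu_j\dist(y^j,S_F).
\end{equation}
As $\phi$ is smooth near $f(y^j)$, Fermat's rule and the sum and chain rules
\cite[Section~2.3]{Clarke} give $w^j\in\partial^\circ f(y^j)$ with
\begin{equation}\label{EqSlope}
\phi'(f(y^j))\,\|w^j\|=\big(1+\alpha f(y^j)^{\alpha-1}\big)\|w^j\|\le\mu_j.
\end{equation}
In particular $w^j\to0$. If a subsequence of $(y^j)$ converged to a point
$\bar y$, then $f(\bar y)=0$ by \eqref{EqValue}, and \eqref{EqSlope} would
contradict Theorem~\ref{Main} at $\bar y$. Thus $\|y^j\|\to\infty$, and
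\eqref{EqValue} gives $f(y^j)/\|y^j\|\to0$. Finally,
$\|y^j\|\le\|x^j\|+\frac12\dist(x^j,S_F)$ forces $\|x^j\|\to\infty$.
\end{proof}

In view of \eqref{EqCompare}, the following contains \cite[Theorem~4.1]{DP}.

\begin{theorem}
Let $S_F\ne\emptyset$ and $0<\alpha\le1/\ell$. For each compact set
$K\subset\R^n$ there is $c>0$ such that $c\,\dist(x,S_F)\le[f(x)]_+^\alpha$ for
all $x\in K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Escape}, the quotient $\phi(f(x))/\dist(x,S_F)$ is bounded away
from zero on $K\setminus S_F$. On that set $f$ is positive and bounded, so
$\phi(f)$ is at most a constant times $f^\alpha$.
\end{proof}

\section{Global \L ojasiewicz-type inequality under non-degeneracy at infinity}
\label{Infinity}

It remains to exclude the sequences of Lemma~\ref{Escape}. As in
\cite[Lemma~6.1]{DP}, we compare leading terms along a curve. That lemma bounds
the slope of $f$ from below at infinity. Here it suffices to bound the value
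and a subgradient together, so we need neither expand nor differentiate
eigenvectors.

\begin{lemma}\label{AtInfinity}
Let $F$ satisfy the hypotheses of Theorem~\ref{Global}. Then there are $c,R>0$
such that
$$\frac{|f(x)|}{\|x\|}+\|w\|\ \ge\ c
\quad\text{whenever}\quad\|x\|\ge R\ \text{ and }\ w\in\partial^\circ f(x).$$
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the compact set of positive semidefinite matrices
$\Omega=(\omega_{ij})\in\mathcal S^p$ of trace $1$, and put
$$H(x,\Omega):=\big|\tr\big(\Omega F(x)\big)\big|
+\sum_{k=1}^n\big|x_k\tr\big(\Omega\,\partial_kF(x)\big)\big|.$$
For $Y$ as in Lemma~\ref{Lift} we have $YY^\top\in\mathcal D$ and
$H(x,YY^\top)\le|f(x)|+\|x\|\|w\|$. So if the lemma fails, then
$H(x,\Omega)/\|x\|\to0$ along a sequence in $\R^n\times\mathcal D$ with
$\|x\|\to\infty$. Since $H$ is continuous, we may move the points $x$ slightly
so that none of their coordinates is zero. The closure of the semi-algebraic
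set
$$\Big\{\Big(\frac{x}{\|x\|^2},\ \Omega,\ \frac{H(x,\Omega)}{\|x\|}\Big) :
x\in(\R\setminus\{0\})^n,\ \Omega\in\mathcal D\Big\}$$
then contains a point $(0,\bar\Omega,0)$. Apply Lemma~\ref{CSL} at this point
and undo the inversion $x\mapsto x/\|x\|^2$. We get curves $x(t)$ and
$\Omega(t)\in\mathcal D$ such that, as $t\to0^+$,
$$H(x(t),\Omega(t))=o(\|x(t)\|),\qquad x_k(t)=a_kt^{q_k}(1+o(1)),$$
where $a_k\ne0$ and $q_k\in\mathbb Z$ for all $k$, and $q_*:=\min_kq_k<0$.

Let $d_{ij}$ and $\Delta$ be attached to $q=(q_1,\dots,q_n)$ as in
Subsection~\ref{Newton}. Convenience gives $d_{ii}\le q_*<0$. The inclusions
between the polyhedra and the symmetry of $F$ give
$\max\{d_{ii},d_{jj}\}\le d_{ij}\le0$. In particular $\sum d_{ij}<0$, so
$0\notin\Delta$. With $a:=(a_1,\dots,a_n)$, inspection of each monomial shows
that
\begin{equation}\label{EqLeading}
t^{-d_{ij}}f_{ij}(x(t))\to f_{ij,\Delta}(a),\qquad
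t^{-d_{ij}}x_k(t)\,\partial_kf_{ij}(x(t))\to a_k\,\partial_kf_{ij,\Delta}(a).
\end{equation}

For $0<t<1$ put
$$\tau(t):=\sum_{i=1}^p\omega_{ii}(t)\,t^{d_{ii}},\qquad
\Theta(t):=\Big(\frac{\omega_{ij}(t)\,t^{d_{ij}}}{\tau(t)}\Big)_{i,j}.$$
Since $\tau(t)\ge t^{q_*}$ and $\|x(t)\|=O(t^{q_*})$, we have
$H(x(t),\Omega(t))/\tau(t)\to0$. The matrix $\Theta(t)$ is symmetric, with
nonnegative diagonal and trace $1$. It is bounded, because $\Omega(t)\succeq0$
gives
$$|\omega_{ij}|\,t^{d_{ij}}\le
\big(\omega_{ii}t^{d_{ii}}\big)^{1/2}\big(\omega_{jj}t^{d_{jj}}\big)^{1/2}
\le\tau.$$
Let $\Theta_0$ be a cluster point of $\Theta(t)$ as $t\to0^+$. Passing to the
limit in $H/\tau$ by means of \eqref{EqLeading}, we obtain
$$\big|\tr\big(\Theta_0F_\Delta(a)\big)\big|
+\sum_{k=1}^n\big|a_k\tr\big(\Theta_0\,\partial_kF_\Delta(a)\big)\big|=0.$$
As every $a_k$ is nonzero, the pair $(a,\Theta_0)$ contradicts
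Definition~\ref{Nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Global}]
If no constant $c$ works, there is a sequence $(x^j)$ as in
Lemma~\ref{Escape}. The resulting $y^j$ and $w^j$ contradict
Lemma~\ref{AtInfinity}.
\end{proof}

\end{document}
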